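\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Notation}{Notation and Conventions}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\qq}{\tfrac14}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Cylinders in conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

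\begin{abstract}
We study cylinders, not necessarily vertical, in a possibly singular conic bundle $X\to S$ with discriminant $\Delta$. Suppose that $4K_S+\Delta$ is pseudo-effective, and that $(S,\frac14\Delta)$ is log canonical away from ordinary multiple points with reduced fibers. We prove, in every dimension, that $X$ contains a cylinder if and only if there is a rational section or $S$ contains a cylinder whose general line meets $\Delta$ at most three times. The method also gives rational, factorial, terminal Mori fiber spaces without cylinders in every dimension at least three. For standard conic bundles over surfaces we settle the question outside the plane quintic case.
\end{abstract}

\maketitle

Varieties are defined over $\bC$ unless another field is named.

\section{Introduction}\label{1}

A {\it cylinder} in a variety is an open subset isomorphic to $\bA^1\times Z$ for a variety $Z$. Cylinders in a projective variety govern the additive group actions on its affine cones. In particular, if a normal projective variety has no cylinder, then no affine cone over it admits such an action (\cite{KPZ13}; see \cite{CPPZ21} for a survey). In view of the minimal model program (MMP), the basic question is which Mori fiber spaces contain a cylinder.

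When the base has positive dimension, the known criteria concern {\it vertical} cylinders, that is, those coming from the generic fiber. Dubouloz and Kishimoto \cite{DK18} found the criterion for terminal del Pezzo fibrations, and Sawahara \cite{Saw} found it for canonical ones. A conic bundle has a vertical cylinder exactly when it has a rational section. These criteria do not decide whether the total space contains a cylinder, because the lines of a cylinder may be transverse to the fibers. We take up this question for conic bundles, and we allow singularities as in \cite{Saw}.

\begin{defin}\label{def:conic}
Let $S$ be a smooth projective variety of dimension $n\ge2$. Let $q$ be a nowhere vanishing quadratic form on a vector bundle $\cV$ of rank $3$ on $S$, with values in a line bundle $\cL$. Let $X\subseteq\bP(\cV)$ be its zero locus. We call $\pi:X\to S$ a {\it conic bundle} if the generic fiber is smooth, $X$ is normal, and the preimage of every prime divisor of $S$ is irreducible. The {\it discriminant} $\Delta$ is the divisor of $\det q$, which may be non-reduced. If $n=2$ and $X$ is smooth, then $\pi$ is called {\it standard}.
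\end{defin}

\begin{prob}\label{prob}
When does the total space of a conic bundle contain a cylinder?
\end{prob}

The {\it weight} of a cylinder $\bA^1\times Z\subseteq S$ is the number of points of $\Delta$ on a general line $\bA^1\times\{z\}$, counted with multiplicities. Our main result is the following.

\begin{thm}\label{main1}
Let $\pi:X\to S$ be a conic bundle such that $4K_S+\Delta$ is pseudo-effective. Assume that every point at which $(S,\qq\Delta)$ is not log canonical is an ordinary multiple point of $\Delta$ over which the fiber of $\pi$ is reduced. Then $X$ contains a cylinder if and only if $\pi$ has a rational section or $S$ contains a cylinder of weight at most $3$.
\end{thm}

For $S=\bP^n$, the last condition means that $\Delta$ has a point of multiplicity at least $\deg\Delta-3$ (Example \ref{eg2}). The obstruction behind Theorem \ref{main1} also applies when $\Delta$ has arbitrary singularities.

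\begin{thm}\label{main2}
Let $\pi:X\to S$ be a conic bundle without rational sections. Assume that there is a $\bQ$-divisor $\Theta$ with $0\le\Theta\le\qq\Delta$ such that $(S,\Theta)$ is log canonical and $K_S+\Theta$ is pseudo-effective. Then $X$ contains no cylinder.
\end{thm}

The divisor $4K_S+\Delta$ comes from Sarkisov's rigidity theorem \cite{Sar82}, by which a standard conic bundle is irrational if this divisor is effective. Theorem \ref{main2} is not a consequence of irrationality, since it applies to rational varieties as well.

\begin{thm}\label{main3}
For every $n\ge2$ there is a conic bundle $X\to\bP^n$ such that $X$ is rational, factorial and terminal, has Picard rank two and exactly two singular points, and contains no cylinder.
\end{thm}

Standard conic bundles behave differently. We say that one is of {\it quintic type} if $S$ can be blown down to $\bP^2$ so that $\Delta$ becomes a quintic, by successively contracting $(-1)$-curves whose intersection number with the image of $\Delta$ is at most one.

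\begin{thm}\label{main4}
For a standard conic bundle $\pi:X\to S$ which is not of quintic type, the following are equivalent:
\begin{enumerate}
\item $X$ contains a cylinder.
\item $X$ is ruled.
\item $\pi$ has a rational section, or $2K_S+\Delta$ is not pseudo-effective.
\end{enumerate}
\end{thm}

For rational $S$, the implication (2)$\Rightarrow$(3) rests on the recent proof of Shokurov's conjecture by Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ}. The other three theorems do not use that work.

Our obstruction combines two known ideas. The first is Sarkisov's: the self-intersection of a mobile linear system pushes forward to an effective divisor on the base. The second is that the linear system defined by a cylinder is very singular at infinity (\cite{KPZ14,CPW16}); in \cite{DK18,Saw} this is played against Corti's inequality \cite{Cor00}. Lemma \ref{local} is a version of that inequality which accounts for the discriminant and needs no assumption on the singularities of $X$.

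We do not solve Problem \ref{prob} in full. In particular, we do not decide whether every rational standard conic bundle of quintic type contains a cylinder. Also, the varieties in Theorem \ref{main3} are singular, so they do not answer \cite[Question 1.4]{CPPZ21}, which concerns smooth rational varieties.

After the preliminaries in \S\ref{2}, we construct cylinders in \S\ref{3}. In \S\ref{4} we prove the key inequality and Theorem \ref{main2}. Theorems \ref{main1} and \ref{main4} are proved in \S\ref{5} and \S\ref{6}. The examples in \S\ref{7} include the proof of Theorem \ref{main3}.

\begin{Notation}
We follow \cite{KM98} for singularities of pairs. In addition:
\begin{itemize}
\item $\bP(\cV)$: The bundle of lines in $\cV$.
\item $\xi$, $V$, $L$: The divisor classes of $\cO_X(1)$, $\det\cV$ and $\cL$.
\item $(D\cdot c)$: The degree of $c^*D$, for a morphism $c$ from $\bP^1$.
\item Ordinary multiple point: A point whose projectivized tangent cone is a smooth hypersurface.
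\item Ruled variety: A variety birational to $\bP^1\times Z$ for some $Z$.
\end{itemize}
\end{Notation}

\section{Preliminaries}\label{2}

\subsection{Properties of conic bundles}\label{2-1}
Let $\pi:X\to S$ be a conic bundle. Then $\pi$ is flat, $X$ is Gorenstein, and
\begin{align}\label{classes}
K_X\sim-\xi+\pi^*(K_S+L-V),\qquad \Delta\sim3L-2V.
\end{align}

\begin{lem}\label{Cl}
Assume that $\pi$ has no rational section. For every Weil divisor $M$ on $X$, there are an integer $m$ and a divisor $P$ on $S$ with $2M\sim m\xi+\pi^*P$. If $\Delta$ is reduced, the same holds with $M$ in place of $2M$.
\end{lem}
\begin{proof}
The Picard group of a smooth conic without rational points is generated by $\cO(1)$. So we may assume that $M$ is a prime divisor which does not dominate $S$. By flatness and Definition \ref{def:conic}, we have $\pi^*G=eM$ for a prime divisor $G$ on $S$. The fiber over the generic point of $G$ is a plane conic, so $e\le2$. If $e=2$, this fiber is a double line, and $G$ has multiplicity at least $2$ in $\Delta$.
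\end{proof}

\begin{lem}\label{fields}
Suppose that $\bC(X)=F(t)$ with $t$ transcendental over $F$. If one of the fields $F$ and $\bC(S)$ contains the other, then $\pi$ has a rational section.
\end{lem}
\begin{proof}
Both fields have transcendence degree $n$ and are algebraically closed in $\bC(X)$. Hence they coincide, and the generic fiber is rational.
\end{proof}

Let $\alpha$ be the Brauer class of the generic fiber. We use two standard facts about its residues (see \cite{AM72} and \cite[\S3]{CT95}).
\begin{enumerate}
\item[(R1)] The class $\alpha$ is unramified outside $\Delta$. Its residue along a component $G$ of multiplicity one is the double cover of $G$ parametrizing the lines in the fibers. This cover is non-trivial because $\pi^{-1}(G)$ is irreducible.
\item[(R2)] On any smooth variety birational to $S$, the residue covers of $\alpha$ are \'etale over the smooth locus of its ramification divisor.
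\end{enumerate}

\subsection{Valuations}\label{2-2}
Let $v=e\cdot\ord_E$, with $e\in\bQ_{>0}$, be a divisorial valuation of a function field $F$. For a non-zero rational form $\omega$ of top degree, put $A_v(\omega):=e(1+\ord_E\omega)$. This number has the following properties.
\begin{enumerate}
\item[(V1)] It does not change when $v$ is extended to a finite extension of $F$. This is the Hurwitz formula.
\item[(V2)] Let $v'$ be the {\it Gauss extension} of $v$ to $F(u)$, given by $v'(\sum a_iu^i)=\min v(a_i)$. Then $A_{v'}(\omega\wedge du)=A_v(\omega)$, since $v'$ corresponds to the divisor $E\times\bA^1$.
\end{enumerate}
On a normal Gorenstein projective model $Y$ of $F$, the log discrepancy $A_Y(v)$ equals $A_v(\omega)$, where $\omega$ generates the canonical sheaf at the center of $v$. For the trivial valuation we put $A_Y(v):=0$.

\subsection{The valuation at infinity of a cylinder}\label{2-3}
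Let $U\simeq\bA^1\times Z$ be a cylinder in a normal Gorenstein projective variety $Y$. We always shrink $Z$ so that it is smooth, it has a nowhere vanishing form $\omega_Z$ of top degree, and the inclusion extends to a morphism $\bP^1\times Z\to Y$. The {\it valuation at infinity} is $v:=\ord_{\{\infty\}\times Z}$. Let $c:\bP^1\to Y$ be the restriction to $\bP^1\times\{z\}$ for a general $z\in Z$.

\begin{lem}\label{infinity}
We have $(K_Y\cdot c)=-1-A_Y(v)$. For an effective Cartier divisor $G$ on $Y$, we have $(G\cdot c)-v(G)=\deg(c|_{\bA^1})^*G\ge0$.
\end{lem}
\begin{proof}
For general $z$, a given rational function $h$ has order $v(h)$ at $(\infty,z)$ along $\bP^1\times\{z\}$. This gives the second assertion. Let $t$ be the coordinate on $\bA^1$. The form $dt\wedge\omega_Z$ has neither zeros nor poles on $U$, and $A_v(dt\wedge\omega_Z)=-1$. Write it as $h\omega$, where $\omega$ generates the canonical sheaf at the center of $v$. Then $(K_Y\cdot c)=v(h)=-1-A_Y(v)$.
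\end{proof}

\section{Weight $3$ or lower}\label{3}

Pointed conic bundle surfaces with at most three degenerate fibers are known to be rational (\cite{Isk96}). We need a cylinder in such a surface which avoids a given fiber.

\begin{lem}\label{surface}
Let $K$ be a field of characteristic zero. Let $W\to\bP^1_K$ be a flat family of plane conics with smooth generic fiber and with discriminant of degree at most $3$. If the fiber $W_\infty$ has a $K$-rational point, then $W\setminus W_\infty$ contains a cylinder over $K$.
\end{lem}
\begin{proof}
We may assume that the generic fiber has no rational point. Since vector bundles on $\bP^1_K$ split, $W$ is defined by a symmetric matrix of binary forms $q_{ij}$ of degrees $(d_i+d_j)/2$. The $d_i$ have the same parity and their sum is at most $3$. They are non-negative because $q_{ii}\neq0$. They are not all zero, since a point of $W_\infty$ would then give a section. Two cases remain.

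{\it $(d_1,d_2,d_3)=(1,1,1)$:} Over $\bA^1_K$ the equation is $q_0+tq_1=0$, where $q_1$ defines $W_\infty$. Hence $W\setminus W_\infty$ contains $\bP^2_K\setminus(q_1=0)$. Using the $K$-rational point, we can write $q_1=g(y,z)$ or $q_1=xz+g(y,z)$. In both cases the chart $z=1$ of $\bP^2_K\setminus(q_1=0)$ is a cylinder.

{\it $(d_1,d_2,d_3)=(0,0,2)$:} The chart $z=1$ of $W\setminus W_\infty$ is an affine quadric in the variables $x,y,t$. Its quadratic part defines $W_\infty$, so it has a non-trivial zero. After a linear change of variables, the equation is $u_0\,l(u_1,u_2)+g(u_1,u_2)=0$ with $\deg l\le1$. If $l=0$, the quadric is a cylinder. Otherwise it contains the cylinder $\bA^2_K\setminus(l=0)$.
\end{proof}

\begin{prop}\label{construct}
Let $\pi:X\to S$ be a conic bundle. Suppose that $S$ contains a cylinder of weight at most $3$ whose valuation at infinity is centered at a closed point $o$ with reduced fiber. Then $X$ contains a cylinder.
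\end{prop}
\begin{proof}
Let $\bA^1\times Z$ be this cylinder and put $K:=\bC(Z)$. Restricting $\pi$ gives a family of conics over $\bA^1_K$ whose discriminant has degree at most $3$.

The ring $K[[t^{-1}]]$ dominates $\cO_{S,o}$, and the fiber over $o$ has a smooth point. By Hensel's lemma, $q$ is isotropic over $K((t^{-1}))$, so it is similar to $y_0y_2-y_1^2$ over this field. By approximation, there are a basis and a scalar over $K(t)$ which make $q$ regular at $\infty$ with reduction $y_0y_2-y_1^2$. These extend the family over $\bP^1_K$, with a smooth fiber at $\infty$ having a $K$-rational point.

Lemma \ref{surface} now gives a cylinder in the generic fiber of $\pi^{-1}(\bA^1\times Z)\to Z$. It spreads out to a cylinder in $X$ (\cite[Lemma 3]{DK18}).
\end{proof}

\section{An inequality for cylinders}\label{4}

In this section $\pi:X\to S$ is a conic bundle without rational sections, and $U\simeq\bA^1\times Z$ is a cylinder in $X$. Let $v$ and $c$ be as in \S\ref{2-3}, and put
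\[
w:=v|_{\bC(S)},\qquad \gamma:=\pi\circ c.
\]
The curves $\gamma$ sweep out a dense subset of $S$, so pseudo-effective divisors have non-negative degree on them. Our purpose is to prove the following.

\begin{prop}\label{key}
We have $(K_S+\qq\Delta\cdot\gamma)+A_S(w)-\qq w(\Delta)\le-1$.
\end{prop}

\subsection{A resultant on the base}\label{4-1}
By Lemma \ref{fields}, there is a function $\varphi\in\bC(Z)$ which does not lie in $\bC(S)$. By Lemma \ref{Cl}, the divisors of zeros and poles of $\varphi^2$ on $X$ are cut out by sections $f,g$ of $\cO_X(m\xi+\pi^*P)$, where $m>0$. These sections have no common zero on the generic fiber of $\pi$, and they do not vanish on $c(\bA^1)$. Since $v(\varphi)=0$, we may put
\[
\mu:=v(f)/m=v(g)/m.
\]

Locally on $S$, the sections $f$ and $g$ are ternary forms of degree $m$ modulo $q$. The resultant $\Res(q,f,g)$ does not depend on the choice of these forms. It has degrees $m^2$, $2m$, $2m$ in the coefficients of $q$, $f$, $g$, and a linear substitution $T$ multiplies it by $(\det T)^{2m^2}$ (see \cite[Chapter 13]{GKZ94}). It therefore defines an effective divisor $R\sim m^2(L-2V)+4mP$ on $S$. Put
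\[
\Xi:=\qq\Delta+\tfrac{1}{4m^2}R.
\]
By (\ref{classes}), we have $\xi+\frac1m\pi^*P\sim_{\bQ}-K_X+\pi^*(K_S+\Xi)$. Intersecting with $c$ and using Lemma \ref{infinity}, we obtain
\begin{align}\label{global}
\mu=1+A_X(v)+(K_S+\Xi\cdot\gamma).
\end{align}

\subsection{The estimate at infinity}\label{4-2}

\begin{lem}\label{local}
We have $\mu\le A_X(v)-A_S(w)+w(\Xi)$.
\end{lem}
\begin{proof}
If $w$ is trivial, then $v$ is a closed point of the generic fiber. In this case $\mu=0$ and $A_X(v)=1$, so the inequality holds.

Assume that $w$ is non-trivial. Its residue field has transcendence degree at most $n-1$, whereas that of $v$ has transcendence degree $n$. The difference is at most one, so it equals one, and $w$ is divisorial.

Trivialize the bundles near the center of $w$. We may assume that the center of $v$ lies in the chart $x_0\neq0$. Let $\Omega$ be an algebraic closure of $\bC(S)$. Over $\Omega$ the generic fiber has function field $\Omega(u)$. Extend $v$ to this field, and let $w$ also denote its restriction to $\Omega$.

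Some element of $\Omega(u)$ has value zero and a residue which is transcendental over the residue field of $w$. Factor it into linear factors, and scale each factor to have value zero. One of the factors then has transcendental residue, and we take it as the new coordinate $u$. Now $v$ is the Gauss extension of $w$.

Write the parametrization of the conic as $x(u)=T\cdot{}^t(1,u,u^2)$ with $T\in GL_3(\Omega)$, scaled so that $v(x_0(u))=0$. For some $\lambda\in\Omega^*$ we have
\[
q(Ty)=\lambda\,q_0(y),\qquad q_0:=y_0y_2-y_1^2.
\]
All these data are defined over a finite extension of $\bC(S)$. Put $a:=w(\lambda)$ and $b:=w(\det T)$. Taking determinants gives
\begin{align}\label{loc1}
w(\Delta)=3a-2b.
\end{align}

Next we compute the log discrepancy. Define a relative $1$-form $\eta$ by requiring $\det(x,dx,e)=dq_x(e)\,\eta$ for every vector $e$. Then $\eta/x_0$ is the Poincar\'e residue, which generates $\omega_{X/S}$ on the chart $x_0\neq0$. For $q_0$ and the parametrization $(1,u,u^2)$, the corresponding form is $du$. Hence $\eta=\lambda^{-1}\det T\,du$. By (V1) and (V2),
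\begin{align}\label{loc2}
A_X(v)=A_S(w)+b-a.
\end{align}

Finally, put $F(u):=f(x(u))$ and $G(u):=g(x(u))$, regarded as binary forms of degree $2m$. Since $v$ is the Gauss extension, all their coefficients have value at least $m\mu$. Thus $w(\Res(F,G))\ge4m^2\mu$.

As polynomials in the coefficients of $f\circ T$ and $g\circ T$, the resultants $\Res(q_0,f\circ T,g\circ T)$ and $\Res(F,G)$ have the same zero set and the same bidegree, and the second is irreducible. So they agree up to a non-zero complex number. Up to that number,
\[
(\det T)^{2m^2}\Res(q,f,g)=\lambda^{m^2}\Res(F,G).
\]
Therefore
\begin{align}\label{loc3}
w(R)/m^2\ge a-2b+4\mu.
\end{align}
Adding (\ref{loc1}) and (\ref{loc3}) gives $w(\Xi)\ge a-b+\mu$. The lemma follows from (\ref{loc2}).
\end{proof}

\subsection{Proofs of Proposition \ref{key} and Theorem \ref{main2}}\label{4-3}
By (\ref{global}) and Lemma \ref{local},
\[
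(K_S+\Xi\cdot\gamma)+A_S(w)-w(\Xi)\le-1.
\]
By Lemma \ref{infinity}, $(G\cdot\gamma)\ge w(G)$ for every effective $\bQ$-divisor $G$ on $S$. So the inequality remains true when $\Xi$ is replaced by any smaller $\bQ$-divisor. The choice $\qq\Delta$ proves Proposition \ref{key}.

If $\Theta$ is as in Theorem \ref{main2}, then $(K_S+\Theta\cdot\gamma)\ge0$ and $A_S(w)-w(\Theta)\ge0$. This contradicts the inequality for $\Theta$, and proves Theorem \ref{main2}. \qed

\section{Large discriminant}\label{5}

In this section we prove Theorem \ref{main1}, and we keep its hypotheses. A rational section yields a cylinder, so we assume that there is none.

The pair $(S,\qq\Delta)$ is log canonical on a punctured neighborhood of an ordinary multiple point. Hence it fails to be log canonical at only finitely many points $o_j$, and their multiplicities satisfy $m_j>4n$.

\subsection{Proof of the ``if'' part}\label{5-1}
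Take a cylinder in $S$ of weight $\delta\le3$, with valuation at infinity $v$ and general curve $c$. By Lemma \ref{infinity},
\[
0\le(K_S+\qq\Delta\cdot c)=-1+\tfrac{\delta}{4}-\bigl(A_S(v)-\qq v(\Delta)\bigr).
\]
Thus $A_S(v)<\qq v(\Delta)$, so the center of $v$ is one of the points $o_j$. Proposition \ref{construct} gives a cylinder in $X$.

\subsection{A minimal model program on the base}\label{5-2}
From now on, assume that $X$ contains a cylinder, and let $w$ and $\gamma$ be as in \S\ref{4}. Let $\sigma:\wS\to S$ be the blow-up of the points $o_j$. Let $D=\sum E_j$ be its exceptional divisor, and let $\wD$ be the proper transform of $\Delta$. Put $B:=D+\qq\wD$. The pair $(\wS,B)$ is log canonical, it has simple normal crossings near $D$, and
\begin{align}\label{pullback}
K_{\wS}+B=\sigma^*(K_S+\qq\Delta)-\sum_j\left(\frac{m_j}{4}-n\right)E_j.
\end{align}

\begin{lem}\label{notpsef}
The divisor $K_{\wS}+B$ is not pseudo-effective.
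\end{lem}
\begin{proof}
The fibers $\pi^{-1}(o_j)$ are curves and $\dim Z\ge2$, so $\gamma(\bA^1)$ avoids the points $o_j$. Hence the lift $\widetilde\gamma$ of $\gamma$ satisfies $(E_j\cdot\widetilde\gamma)=w(E_j)$. By (\ref{pullback}), the left hand side in Proposition \ref{key} therefore equals
\[
(K_{\wS}+B\cdot\widetilde\gamma)+A_{\wS}(w)-w(B).
\]
Since $A_{\wS}(w)\ge w(B)$, we get $(K_{\wS}+B\cdot\widetilde\gamma)<0$.
\end{proof}

Let $H$ be ample on $\wS$. For small rational $\varepsilon>0$, the divisor $B+\varepsilon H$ is $\bQ$-linearly equivalent to a klt boundary. By \cite[Corollary 1.3.3]{BCHM10}, a $(K_{\wS}+B)$-MMP with scaling of $H$ ends with a Mori fiber space
\[
\wS=S_0\dashrightarrow S_1\dashrightarrow\cdots\dashrightarrow S_r\overset{\rho}{\longrightarrow}Y.
\]
We use the same letters for divisors on $\wS$ and their transforms on the $S_i$.

A general complete intersection curve $C$ in a general fiber of $\rho$ lies in the open set where $S_r\dashrightarrow\wS$ is an isomorphism. Such curves cover $\wS$, and $(K_{\wS}+B\cdot C)<0$. Since $K_S+\qq\Delta$ is pseudo-effective, (\ref{pullback}) shows that $(E_j\cdot C)>0$ for some $j$. Fix such a $j$, and write $E$, $o$, $m$ for $E_j$, $o_j$, $m_j$. Then $E$ is not contracted by the MMP, and it dominates $Y$.

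Put $B':=E+\theta(B-E)$, where $\theta<1$ is a rational number close to $1$. Then $\theta m>4n$, and every step of the MMP, including $\rho$, is $(K+B')$-negative. The pair $(\wS,B')$ is plt, hence so is each $(S_i,B')$. Thus the transform $E^{(i)}$ of $E$ on $S_i$ is normal, and it is klt with respect to the different $\Diff(B'-E)$.

\begin{lem}\label{untouched}
Let $\Gamma$ be an irreducible component of $E\cap\wD$. Then $\wS\dashrightarrow S_r$ is an isomorphism at the generic point of $\Gamma$.
\end{lem}
\begin{proof}
Suppose not. Let $h:S_i\to S_i'$ be the first contraction whose exceptional locus contains the transform of $\Gamma$.

Assume that $\dim h(\Gamma)<\dim\Gamma$. Then $n\ge3$, and $\Gamma$ is a component of the exceptional locus of $h|_{E^{(i)}}$. The log canonical divisor of the klt pair on $E^{(i)}$ is relatively anti-ample, so $\Gamma$ is uniruled by \cite[Theorem 1]{Kaw91}. But $\Gamma$ is birational to a smooth hypersurface of degree $m>4n$ in $\bP^{n-1}$. This is a contradiction.

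So $h(\Gamma)$ has dimension $n-2$, and $h$ contracts a prime divisor $G\supset\Gamma$ onto it. Let $\Sigma$ be the normal surface cut out by the pullbacks of $n-2$ general very ample divisors on $S_i'$. Let $C$ be a component of $G\cap\Sigma$ which meets $\Gamma$. Then $C^2<0$ on $\Sigma$, and comparison with the minimal resolution gives
\[
(K_{S_i}\cdot C)=(K_\Sigma\cdot C)\ge-1.
\]
The points of $C\cap\Gamma$ are general points of $\Gamma$, where $S_i$ is smooth. Hence $(D\cdot C)\ge\#(C\cap\Gamma)\ge1$. Since $(K_{S_i}+B\cdot C)<0$, it follows that $(\wD\cdot C)<0$. So $G$ is the component of $\wD$ through $\Gamma$, and it has multiplicity one.

Let $C^\nu$ be the normalization of $C$. By adjunction,
\[
(K_{S_i}+\wD\cdot C)=\deg K_{C^\nu}+\deg\Phi\ge-2,
\]
where the different $\Phi$ is effective. Its coefficient is at least $\frac12$ at every point lying over a singular point of $\Sigma$ or of $\wD|_\Sigma$ (\cite[\S3.3 and \S4.1]{Kol13}). On the other hand,
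\[
0>(K_{S_i}+B\cdot C)=\tfrac34(K_{S_i}\cdot C)+\qq(K_{S_i}+\wD\cdot C)+(D\cdot C).
\]
This gives $(D\cdot C)<\frac54$ and $(K_{S_i}+\wD\cdot C)<-1$.

By the first inequality, $C$ meets $\Gamma$ exactly once. So the curves $C$ are the general fibers of a rational map $G\dashrightarrow\Gamma$ which has $\Gamma$ as a section. By the second, $C^\nu\simeq\bP^1$, and both $S_i$ and $\wD$ are smooth along $C$ outside at most one point of $C^\nu$.

The class $\alpha$ is unramified along every $E_j$, because $\pi$ has a formal section at $o_j$. By (R2), the residue cover of $G$ is therefore \'etale over a copy of $\bA^1$ in $C$, and so it splits over $C$. Consequently this cover is, birationally, pulled back from a double cover of $\Gamma$.

Near $o$, all fibers over $\Delta$ are pairs of distinct lines, so the lines form an \'etale double cover of $\Delta$ there. As $\sigma(\Gamma)=o$, the cover of $G$ splits along the section $\Gamma$. It is thus trivial, which contradicts (R1).
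\end{proof}

\subsection{Proof of the ``only if'' part}\label{5-3}
Put $\Delta_E:=\wD|_E$. The pair $(E,\frac{\theta}{4}\Delta_E)$ is canonical, and $K_E+\frac{\theta}{4}\Delta_E$ is ample. Hence the sum of $K_{E^{(r)}}$ and the transform of $\frac{\theta}{4}\Delta_E$ is $\bQ$-linearly equivalent to an effective divisor. By Lemma \ref{untouched}, the different on $E^{(r)}$ is at least this transform. So $(K_{S_r}+B')|_{E^{(r)}}$ is $\bQ$-linearly equivalent to an effective divisor.

If the general fiber of $\rho$ had dimension at least two, then $E^{(r)}$ would be covered by curves contracted by $\rho$. This is impossible, because $K_{S_r}+B'$ is negative on such curves.

Thus the general fiber $C$ is a smooth rational curve, lying in the open set where $S_r\dashrightarrow\wS$ is an isomorphism. It satisfies
\[
-2+(D\cdot C)+\qq(\wD\cdot C)<0,\qquad (E\cdot C)\ge1.
\]
Hence $(D\cdot C)=(E\cdot C)=1$ and $(\wD\cdot C)\le3$. For a small open set $Y^\circ\subseteq Y$, the variety $\rho^{-1}(Y^\circ)\setminus E$ is then a cylinder in $S$ of weight at most $3$. This completes the proof of Theorem \ref{main1}. \qed

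\section{Standard conic bundles}\label{6}

In this section we prove Theorem \ref{main4}. Let $\pi:X\to S$ be standard. We use the following two results.

\begin{thm}[{\cite[Corollary 4.3]{CKPZ}}]\label{CKPZ}
If $S$ and $X$ are rational, then $|2K_S+\Delta|=\emptyset$.
\end{thm}

\begin{thm}[{\cite[\S4]{Isk96}}]\label{Isk}
Over a field $K$ of characteristic zero, a smooth relatively minimal conic bundle surface over $\bP^1_K$ with at least four degenerate geometric fibers is not $K$-rational.
\end{thm}

\subsection{Reduction of the base}\label{6-1}
This reduction is classical (see \cite[\S3 and \S8]{Pro18}). The curve $\Delta$ is nodal. By (R1) and (R2), each smooth rational component meets the rest of $\Delta$ in at least two points. Hence $K_S+\Delta$ has non-negative degree on each component of $\Delta$.

Run the MMP for $(S,\frac12\Delta)$. If $C$ is the first contracted curve, then $(2K_S+\Delta\cdot C)<0$, while $(\Delta\cdot C)\ge0$ or $(K_S+\Delta\cdot C)\ge0$. So $C$ is a $(-1)$-curve with $(\Delta\cdot C)\le1$. Either $\Delta$ maps isomorphically onto its image, or $C$ is a component meeting the rest of $\Delta$ in two points. In both cases the image of $\Delta$ has the properties above.

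Continuing, we reach a smooth surface $S'$ with a nodal curve $\Delta'$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $2K_{S'}+\Delta'$ is nef.
\item[(b)] $S'$ is a $\bP^1$-bundle over a curve, and its fibers $F$ satisfy $(\Delta'\cdot F)\le3$.
\item[(c)] $S'=\bP^2$ and $\deg\Delta'\le5$.
\end{enumerate}
Case (a) occurs exactly when $2K_S+\Delta$ is pseudo-effective.

\subsection{Proof of Theorem \ref{main4}}\label{6-2}
The implication (1)$\Rightarrow$(2) is clear.

{\it (3)$\Rightarrow$(1):} We may assume that (b) or (c) holds. In case (b), let $K$ be the function field of the base curve. Every conic over $K$ has a rational point by Tsen's theorem. So Lemma \ref{surface} applies to the generic fiber of $X$ over this curve, and the resulting cylinder spreads out to $X$.

In case (c) we have $\deg\Delta'\le4$, since $\pi$ is not of quintic type. Let $o$ be a general point of $\Delta'$, or of $\bP^2$ if $\Delta'=0$. The general lines through $o$, with $o$ removed, form a cylinder in $S$ of weight at most $3$. The fiber over $o$ is reduced, so Proposition \ref{construct} applies.

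{\it (2)$\Rightarrow$(3):} Suppose that $X$ is birational to $\bP^1\times Z$ and that $2K_S+\Delta$ is pseudo-effective. If $S$ is not uniruled, then $\bC(S)\subseteq\bC(Z)$, and Lemma \ref{fields} gives a rational section. We show that $S$ cannot be uniruled.

Assume that $S$ is ruled over a curve of positive genus with function field $K$. Then $K\subseteq\bC(Z)$. The generic fiber of $X$ over this curve is thus ruled over a curve of genus zero, and it is $K$-rational by Tsen's theorem. But it is a relatively minimal conic bundle with $(\Delta\cdot F)\ge4$ degenerate fibers, where $F$ is a general fiber of $S$. This contradicts Theorem \ref{Isk}.

Assume that $S$ is rational. Then $X$ and $Z$ are rationally connected, so $Z$ and $X$ are rational. We are in case (a), and $\Delta'\neq0$. The divisor $K_{S'}+\Delta'$ is the sum of a nef and a non-zero effective $\bQ$-divisor, so $h^2(2K_{S'}+\Delta')=0$. By the Riemann--Roch theorem,
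\[
h^0(2K_{S'}+\Delta')\ge1+\tfrac12(2K_{S'}+\Delta'\cdot K_{S'}+\Delta')\ge1.
\]
The divisor $2K_S+\Delta$ is the pullback of $2K_{S'}+\Delta'$ plus an effective divisor. Hence $|2K_S+\Delta|\neq\emptyset$, which contradicts Theorem \ref{CKPZ}. \qed

\section{Examples}\label{7}

For forms $a,b$ of even degrees on $\bP^n$, we write $X_{a,b}\to\bP^n$ for the flat family of conics $z^2=ax^2+by^2$. Its discriminant is $(ab=0)$. The first example proves Theorem \ref{main3}.

\begin{eg}\label{eg1}
Let $s_0,s_1,u_1,\dots,u_{n-1}$ be coordinates on $\bP^n$ and put $k:=2n+2$. Let $X:=X_{a,b}$, where
\[
a=(s_0s_1)^k+\sum_{i=1}^{n-1}u_i^{2k},\qquad b=s_0^2+c_0s_0s_1+\sum_{i=1}^{n-1}c_iu_i^2,
\]
and the $c_i$ are general. The hypersurface $(a=0)$ is singular only at $o_0=[1:0:\dots:0]$ and $o_1=[0:1:0:\dots:0]$. The quadric $(b=0)$ is smooth, and it contains $o_1$ but not $o_0$. By Bertini's theorem, the two meet transversally outside $o_1$.

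{\it Singularities:} The only singular points of $X$ are the points $y=z=0$ over $o_0$ and $o_1$. Over a general line through $o_0$ (resp. $o_1$), we obtain a Du Val point of type $A_{k-1}$ (resp. $D_{k+1}$). These two isolated singularities are therefore terminal, by repeated inversion of adjunction (\cite[Theorem 5.50]{KM98}).

{\it Class group:} Every component of $(a=0)$ meets $(b=0)$ outside $o_1$. For $n\ge3$ this follows by counting dimensions. For $n=2$ the components are the conics $s_0s_1=\zeta u_1^2$ with $\zeta^6=-1$, on which $b$ becomes $s_0^2+(c_0\zeta+c_1)u_1^2$. By transversality, $b$ is not a square on any component of $(a=0)$, and $a$ is not a square on $(b=0)$. Hence $X\to\bP^n$ is a conic bundle in the sense of Definition \ref{def:conic}. It has no rational section, by (R1). By Lemma \ref{Cl}, $X$ is factorial of Picard rank two.

{\it Rationality:} Put $u_1=y=1$ and $p:=s_0s_1$. The equation becomes
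\[
(z+s_0)(z-s_0)=\Bigl(p^k+\sum u_i^{2k}\Bigr)x^2+c_0p+\sum c_iu_i^2.
\]
It can be solved for $z-s_0$, so $X$ is rational.

{\it Absence of cylinders:} Put $\Theta:=\qq(a=0)$. Then $K_{\bP^n}+\Theta\sim_{\bQ}0$. The log canonical threshold of $a$ at $o_0$ and $o_1$ is $\frac1k+\frac{n-1}{2k}=\frac14$. By Theorem \ref{main2}, $X$ contains no cylinder.
\end{eg}

\begin{eg}\label{eg2}
Let $X\to\bP^n$ satisfy the hypotheses of Theorem \ref{main1}, so that $d:=\deg\Delta\ge4n+4$, and assume that it has no rational section. Then $X$ contains a cylinder if and only if $\Delta$ has a point of multiplicity at least $d-3$.

Indeed, the lines through such a point give a cylinder of weight at most $3$. Conversely, suppose that $X$ contains a cylinder. By Proposition \ref{key}, the center of $w$ is a point $o$ where $(\bP^n,\qq\Delta)$ is not log canonical. Let $m$ be its multiplicity and let $H$ be the hyperplane class. The proof of Lemma \ref{notpsef}, applied to the blow-up of $o$ alone, shows that
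\[
K_{\wS}+E+\qq\wD\sim_{\bQ}\left(\frac d4-n-1\right)(\sigma^*H-E)+\frac{d-m-4}{4}E
\]
is not pseudo-effective. Hence $m\ge d-3$.

Both outcomes occur for $X_{a,b}$, where $b$ is a general quadric and $a$ is general of even degree at least $4n+2$ with a prescribed multiplicity at one point.
\end{eg}

\begin{eg}\label{eg3}
Let $a,b$ be general quadrics and let $h$ be a general form of degree at least $2n$. Then $X_{a,b}$ and $X_{ah^2,b}$ are conic bundles with isomorphic generic fibers. The first contains a cylinder, by Proposition \ref{construct} applied to the lines through a smooth point of its quartic discriminant. The second contains none, by Theorem \ref{main2} with $\Theta=\qq(abh^2=0)$. So the generic fiber does not determine whether a cylinder exists.
\end{eg}

\begin{eg}\label{eg4}
The blow-up of a smooth cubic threefold along a general line is a standard conic bundle over $\bP^2$ with quintic discriminant. So is the blow-up of $\bP^3$ along a general curve of degree $7$ and genus $5$ (see \cite{Pro18}). The first is rationally connected and irrational by \cite{CG72}, so it contains no cylinder. The second contains one, formed by the general lines through a point of $\bP^3$ off the curve. Hence the numerical condition in Theorem \ref{main4} cannot decide the quintic case.
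\end{eg}

\end{document}
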